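# A no-hair theorem for rotating stars in Horndeski theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider stationary, asymptotically flat stars in shift-symmetric Horndeski and beyond Horndeski theories with a canonical kinetic term. We assume neither spherical symmetry, nor slow rotation, nor a weak scalar field. We prove that a non-constant scalar has both a maximum and a minimum. The field equations at these points then exclude hair at all multipoles, under explicit conditions. For Horndeski theories with $G_5=0$ and unrestricted matter the answer is complete: all stationary stars are hairless if and only if $G_{4X}(0)=0$ and $G_{4XX}(0)\geq0$. We also show that, in any Horndeski theory, hair has negative gradient energy somewhere unless the matter reaches explicit thresholds.

## 1 Introduction

Neutron stars are now observed through gravitational waves as well as light, and they are among the best probes of strong gravity. They spin, some at hundreds of revolutions per second, and they are deformed by magnetic and elastic stresses. To test General Relativity (GR) with them, one must know when a competing theory predicts a different star.

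The most studied competitors are the scalar-tensor theories of Horndeski [1] and their extensions [2]. When the scalar is shift-symmetric, its equation is a conservation law. Hui and Nicolis used this to exclude hair on static, spherical black holes [3]; see [4, 5] for later developments. Lehébel, Babichev and Charmousis proved the corresponding theorem for static, spherical stars [6]. They asked whether it extends to stationary solutions.

Less is known without spherical symmetry. Stellar sensitivities and scalar monopoles are known to vanish [7, 8]. Capuano, Santoni and Barausse excluded the monopole of rotating black holes, and stressed that higher multipoles remain unconstrained [9]. The whole scalar profile has been excluded for black holes in k-essence theories with a sign condition [10], and in perturbative deformations of those theories [9]. The difficulty is that a conserved current can now circulate, so zero flux no longer means zero current. Nor can the scalar equation be assumed elliptic.

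In this paper we answer the question of [6] by studying the extrema of the scalar. In Sec. 2 we show that hair must have both a maximum and a minimum. In Sec. 3 we derive the no-hair theorem and discuss how it can be evaded. For $G_5=0$ this gives a necessary and sufficient condition on the theory; the hairy solutions needed for necessity are built in Appendices A and B. In Sec. 4 we constrain the hair allowed by the remaining theories. We conclude in Sec. 5.

## 2 No scalar field of one sign

Write $\phi_\mu=\nabla_\mu\phi$, $X=-\phi_\mu\phi^\mu/2$ and $\Phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$. Let $e_k$ be the elementary symmetric polynomials of the eigenvalues of $\Phi^\mu{}_\nu$, and define the matrices $Y_0=1$, $Y_k=e_k-\Phi Y_{k-1}$. The Lagrangian of [6] reads

$$
\begin{aligned}
\mathcal L={}&G_2-G_3e_1+G_4R+2G_{4X}e_2+G_5G^{\mu\nu}\Phi_{\mu\nu}-G_{5X}e_3\\
&-2F_4Y_2^{\mu\nu}\phi_\mu\phi_\nu-6F_5Y_3^{\mu\nu}\phi_\mu\phi_\nu .
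\end{aligned}\tag{1}
$$

Horndeski theories have $F_4=F_5=0$. The six functions of $X$ are smooth, but need not be analytic. We take $G_2(0)=0$, $G_{2X}(0)=1$ and $G_4(0)=M^2/2>0$. Matter is minimally coupled and enters only through its stress tensor $T_{\mu\nu}$, on which we impose no energy condition.

By a *stationary star* we mean a smooth, $t$-independent solution on $\mathbb R\times\Sigma$ with three properties.

- $\Sigma$ is connected, has no boundary, and is the union of a compact set and one asymptotic region.
- In that region, $g_{\mu\nu}-\eta_{\mu\nu}$ and $\phi$ tend to zero with their first two derivatives.
- At each point, some Killing field $k$ that preserves $\phi$ is timelike. We fix such a choice at each point and denote its unit direction by $u$.

The last property is automatic if there is no ergoregion. It also allows ergoregions in axisymmetric stars, provided the two Killing fields span a timelike direction. As in [6], matter need not have compact support.

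The scalar equation is $\nabla_\mu J^\mu=0$, where $J^\mu=\partial\mathcal L/\partial\phi_\mu-\nabla_\nu(\partial\mathcal L/\partial\Phi_{\mu\nu})$. Third derivatives of $\phi$ enter $J^\mu$ only antisymmetrized, and so reduce to curvature times $\phi_\mu$. Every other term has an explicit factor $\phi_\mu$. Hence

$$J^\mu=-Z^{\mu\nu}\phi_\nu ,$$

where $Z$ is a smooth function of $\phi_\mu$, $\Phi$ and the Riemann tensor, equal to $g^{\mu\nu}$ when these vanish. In particular $Z^{ij}\to\delta^{ij}$ at infinity.

Suppose that $\phi>0$ everywhere. For small $c>0$, the set $\{\phi\leq c\}$ lies in the far region where $Z^{ij}$ is positive. Take a smooth function $\chi$ equal to $0$ below $c/2$ and to $1$ above $c$, with $\chi'>0$ in between. Then $\chi(\phi)$ has compact support in $\Sigma$. Multiplying $\partial_i(\sqrt{-g}J^i)=0$ by it and integrating gives

$$\int_\Sigma \mathrm d^3x\,\sqrt{-g}\;\chi'(\phi)\,Z^{ij}\phi_i\phi_j=0 .$$

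Thus $\mathrm d\phi=0$ wherever $c/2<\phi<c$. This is impossible, since $\Sigma$ is connected and $\phi$ takes values below $c/2$ and above $c$. The same argument excludes $\phi<0$.

A function that tends to zero at infinity and is not everywhere positive attains its infimum. Therefore **$\phi$ attains both a global minimum and a global maximum.** This is the flux argument of [6–9], in a form that needs no rate of decay.

## 3 No scalar field around rotating stars

We now evaluate the field equations at a point where $\phi_\mu=0$. Define the constants

$$
c_i=G_{iX}(0),\qquad \kappa=\Big[G_{4XX}+\frac{G_{4X}^2}{G_4}+4F_4\Big]_{X=0}.
$$

Differentiating $k^\mu\phi_\mu=0$ gives $\Phi_{\mu\nu}u^\nu=0$ at such a point. So $\Phi$ is a symmetric $3\times3$ matrix on $u^\perp$, with eigenvalues $\lambda_1,\lambda_2,\lambda_3$, and $e_4=0$. On $u^\perp$, $Y_2$ is the cofactor matrix $\operatorname{cof}\Phi$ and $Y_3=0$. Also $Y_k(u,u)=-e_k$.

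A variation of (1) involves at most two integrations by parts. Only terms with at most two factors $\phi_\mu$ can therefore contribute at this point. Using $\nabla_\mu\nabla_\nu X=-(\Phi^2)_{\mu\nu}$ and $\operatorname{tr}(Y_k\Phi)=(k+1)e_{k+1}$, their contributions to the scalar equation are

$$
\begin{aligned}
Xe_k&\to(k+1)e_{k+1}, & Y_k^{\mu\nu}\phi_\mu\phi_\nu&\to-(k+1)(k+2)e_{k+1},\\
XR+2e_2&\to-2G^{\mu\nu}\Phi_{\mu\nu}, & XG^{\mu\nu}\Phi_{\mu\nu}-e_3&\to2\operatorname{tr}(E\operatorname{cof}\Phi).
\end{aligned}
$$

Here $E_{ij}=R_{\mu i\nu j}u^\mu u^\nu$ is the tidal tensor. To check the last rule, work in an eigenframe of $\Phi$ and set $K_{ab}=R^{ab}{}_{ab}$, with no sum. The variation gives

$$\sum_{a\neq b}G^a{}_a\lambda_a\lambda_b+\sum_{a,b,c\ \text{distinct}}K_{ac}\lambda_a\lambda_b ,$$

in which the coefficient of $\lambda_1\lambda_2$ is $-2K_{03}=2E_{33}$. The scalar equation at the critical point is thus

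$$
(g^{\mu\nu}-2c_4G^{\mu\nu})\Phi_{\mu\nu}+2\operatorname{tr}\big[(c_5E-c_3)\operatorname{cof}\Phi\big]+6(G_{4XX}+4F_4)\det\Phi=0 .\tag{2}
$$

In the metric equation, only $R$ and the two combinations multiplying $c_4$ and $c_5$ survive. After integration by parts, $\sqrt{-g}\,e_k$ varies by $\frac12\sqrt{-g}\,(e_k-e_1Y_{k-1})^{\mu\nu}\delta g_{\mu\nu}$. Adding the variation of the curvature, the two combinations contribute $-Y_2^{\mu\nu}\delta g_{\mu\nu}$ and $Y_3^{\mu\nu}\delta g_{\mu\nu}$ respectively. Hence

$$
M^2G_{\mu\nu}=T_{\mu\nu}-2c_4Y_{2\,\mu\nu}+2c_5Y_{3\,\mu\nu}.\tag{3}
$$

Substituting (3) into (2) gives the equation on which the rest of the argument depends:

$$
\operatorname{tr}(A\Phi)+\operatorname{tr}(B\operatorname{cof}\Phi)+6\kappa\det\Phi=0,\tag{4}
$$

$$
A_{ij}=\delta_{ij}-\frac{2c_4}{M^2}T_{ij},\qquad B_{ij}=2(c_5E_{ij}-c_3\delta_{ij}).
$$

Assume from now on that $A$ is positive definite. Suppose that $\Phi=0$ at a point $x_0$ where $\phi$ reaches its global minimum. Each term of the scalar equation contains a factor $\phi_\mu$ or a factor $\Phi$. Near $x_0$ the solution therefore satisfies a linear equation

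$$a^{\mu\nu}\Phi_{\mu\nu}+b^\mu\phi_\mu=0 ,$$

with smooth coefficients and $a^{\mu\nu}(x_0)=g^{\mu\nu}-2c_4G^{\mu\nu}$. By (3), this equals $A$ on $u^\perp$.

Since $k^\mu k^\nu\Phi_{\mu\nu}=-(\nabla_kk)^\mu\phi_\mu$, we may add any multiple of $k^\mu k^\nu$ to $a^{\mu\nu}$, at the cost of changing $b^\mu$. A large multiple makes $a^{\mu\nu}$ positive definite near $x_0$. Hopf's maximum principle states that a solution of such an equation with an interior extremum is constant [11, Thm. 3.5]. So $\phi$ is constant near $x_0$.

If $\Phi$ vanished at every global minimum, the set of these minima would be open and closed, and $\phi$ would be constant. The same holds for maxima. Combining this with Sec. 2:

> (∗) If $A>0$ and $\phi$ is not constant, there is a minimum with $\Phi\geq0$, $\Phi\neq0$, and a maximum with $\Phi\leq0$, $\Phi\neq0$.

Now suppose that $\kappa\geq0$ and $|c_5|\,\|E\|\leq|c_3|$, in operator norm.

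- If $c_3\leq0$, then $B\geq0$. At the minimum given by (∗), the first term of (4) is positive and the other two are non-negative.
- If $c_3\geq0$, then $B\leq0$. At the maximum, the first term is negative and the other two are non-positive.

Both cases contradict (4). Using the sign of the Hessian at an extremum to select an elliptic branch is a familiar device for Hessian equations [12]. Here Sec. 2 lets us choose whichever extremum has the useful sign. We have obtained the following result.

**Theorem 1.** *Consider a stationary star in the theory (1), and assume that:*

1. *$G_{4X}(0)\,T_{\mu\nu}n^\mu n^\nu<G_4(0)$ for every unit vector $n$ orthogonal to $u$,*
2. *$\kappa\geq0$,*
3. *$|G_{5X}(0)|\,\|E\|\leq|G_{3X}(0)|$ everywhere.*

*Then $\phi$ is constant and the star solves the equations of GR.*

When $c_4=c_5=0$, conditions 1 and 3 are empty, so nothing is required of the star. This covers arbitrary $G_2$ and $G_3$ with $G_4$ constant, including k-essence and the cubic Galileon. The function $G_{2X}$ may even change sign away from $X=0$.

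The derivative coupling $G_4=M^2/2+c_4X$ has $\kappa>0$. For a perfect fluid in circular motion, with $u$ its velocity, the only requirement is then $c_4P<M^2/2$. This always holds if $c_4<0$ and $P\geq0$.

The spherical theorem of [6] asks for less smoothness and decay of the fields than we do. When $c_4=0$, it also needs no analogue of conditions 2 and 3. One might therefore suspect that these conditions are artefacts of our method. For the first two this is not so.

- Appendix A gives a hairy spherical star in every theory with $c_4\neq0$. Its matter has compact support and obeys the dominant energy condition. It can be made to violate condition 1 by an arbitrarily small amount.
- Appendix B gives a star with dipolar hair in every Horndeski theory with $G_5=0$, $c_4=0$ and $G_{4XX}(0)<0$. These theories have no spherical hair by [6], so that theorem does not extend to all stationary stars.

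Together with Theorem 1, these constructions prove:

**Theorem 2.** *Let $G_5=F_4=F_5=0$. Every stationary star has a constant scalar field if and only if*

$$G_{4X}(0)=0\quad\text{and}\quad G_{4XX}(0)\geq0 .$$

The stars of Appendix B are not meant to be realistic, and we do not claim that they satisfy any energy condition. They show that condition 2 cannot be dropped from a theorem which, like that of [6], allows arbitrary matter.

Other known ways out fall outside our hypotheses. Without a canonical kinetic term, hair can be confined to the stellar interior [13], although those solutions are unstable [14]. A scalar growing linearly in time can support primary hair [15].

## 4 No stable hair around rotating stars

We now drop conditions 2 and 3 and keep condition 1. At the extrema given by (∗), set $\Lambda=|\Box\phi|>0$. Since the $\lambda_i$ have one sign, $e_2\leq\Lambda^2/3$ and $|e_3|\leq\Lambda^3/27$. Equation (4) then implies

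$$
A_{\min}\leq\tfrac13\|B\|\,\Lambda+\tfrac29|\kappa|\,\Lambda^2 ,\tag{5}
$$

where $A_{\min}$ is the smallest eigenvalue of $A$.

Hair therefore cannot be arbitrarily weak, in any theory (1). Consider a family of stars along which $\sup|\Box\phi|$ varies continuously, $A_{\min}$ is bounded away from zero, and $\|E\|$ is bounded. By (5), if one member is hairless, all are. In particular, spinning up a hairless star through such a family never produces hair.

A disconnected branch could still exist, so we examine its stability. We restrict to Horndeski theories, whose equations are of second order. At a critical point, take a short-wavelength perturbation with wave vector $p$ orthogonal to $u$ and along the third eigenvector of $\Phi$. At order $p^2$, the matter does not contribute, and the linearized equations follow by varying (3) and (4). Of the components of $\Phi$, only $\lambda_3$ changes.

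Let $\rho$ and $P$ be the energy density and mean pressure measured by $u$. Equation (3) gives

$$
\operatorname{tr}E=R_{\mu\nu}u^\mu u^\nu=\frac{\rho+3P-2c_5\det\Phi}{2M^2}.\tag{6}
$$

Because $p\cdot u=0$, we have $\delta E_{ij}\propto p_ip_j$. Hence only $E_{33}$ changes, by $-c_5\lambda_1\lambda_2\,\delta\lambda_3/M^2$. The variation of (4) is then $\mathcal S_3\,\delta\lambda_3$, with

$$
\mathcal S_3=A_{33}+B_{11}\lambda_2+B_{22}\lambda_1+6\kappa\lambda_1\lambda_2-\frac{2c_5^2}{M^2}\lambda_1^2\lambda_2^2 .
$$

Define $\mathcal S_1$ and $\mathcal S_2$ by permutation. These are the coefficients of the gradient energy of the scalar, including the response of the metric. They equal $1$ in GR. A negative value is the usual local signal of a ghost or a Laplacian instability. We call a star *gradient-stable* if $\mathcal S_i\geq0$ at all critical points of $\phi$.

Using (4), we find

$$
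\lambda_3\mathcal S_3=-A_{11}\lambda_1-A_{22}\lambda_2-B_{33}\lambda_1\lambda_2-\frac{2c_5^2}{M^2}\lambda_1\lambda_2\det\Phi .\tag{7}
$$

Consider the minimum given by (∗). Rank one is forbidden by (4). For rank two, label the eigenvalues so that $\lambda_2=0$; then (7) gives $\mathcal S_3<0$. For rank three, summing (7) over permutations and using (4) gives

$$
\sum_i\lambda_i\mathcal S_i=-\operatorname{tr}(A\Phi)+6\kappa\det\Phi-\frac{2c_5^2}{M^2}e_2\det\Phi .
$$

This is negative if $\kappa\leq0$. Alternatively, divide (7) by $\lambda_1\lambda_2$ before summing, and use (6):

$$
\sum_i\frac{\lambda_i^2\mathcal S_i}{\det\Phi}<-\beta-\frac{4c_5^2}{M^2}\det\Phi,\qquad \beta=\frac{c_5(\rho+3P)}{M^2}-6c_3 .
$$

So some $\mathcal S_i$ is negative if $\beta\geq0$ at the minimum. The map $\phi\to-\phi$ reverses $c_3$, $c_5$ and $\beta$. The same conclusion thus holds if $\beta\leq0$ at the maximum. This proves:

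**Theorem 3.** *In a shift-symmetric Horndeski theory as above, consider a stationary star such that:*

1. *condition 1 of Theorem 1 holds,*
2. *the star is gradient-stable,*
3. *either $\kappa\leq0$, or $\beta$ does not take both signs.*

*Then $\phi$ is constant.*

The last condition is automatic when $c_5=0$. For matter with $\rho+3P\geq0$, it can fail only if $\kappa>0$, $c_3c_5>0$, and $\rho+3P$ exceeds $6M^2c_3/c_5$ somewhere. In particular, the stars of Appendix B are not gradient-stable.

The closest earlier result is the absence of stable Galileon solitons in flat space [16]. That proof uses translational zero modes, which are not available at fixed metric on a stellar background.

## 5 Conclusion

Scalar hair on a stationary star must have a maximum and a minimum, and the field equations reduce to the algebraic relation (4) at these points. This excludes hair at all multipoles and at any rotation rate in a large class of theories. For Horndeski theories with $G_5=0$, it identifies exactly which ones forbid hair. Elsewhere, as long as the stresses stay below the threshold of condition 1, hair is separated from GR by the gap (5). Under the mild further condition of Theorem 3, it also has negative gradient energy.

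Two questions remain open. We have not shown that condition 3 of Theorem 1 is necessary, so the classification is incomplete when quintic or beyond Horndeski terms are present. We also do not know whether hair with $\kappa<0$ can be supported by matter obeying an energy condition.

## A The case $G_{4X}(0)\neq0$

Take $\mathrm ds^2=-h\,\mathrm dt^2+\mathrm dr^2/f+r^2\mathrm d\Omega^2$ and $\phi=\phi(r)$. The radial current computed in [6] has the form $J^r=\phi'\mathcal J$. The function $\mathcal J$ is smooth in $\phi'$ and affine in $h'/h$, and

$$
\mathcal J\big|_{\phi'=0}=f\,(2c_4G^r{}_r-1),\qquad G^r{}_r=\frac{f-1+rfh'/h}{r^2}.
$$

We first build a GR star on which this vanishes throughout a shell. Let $0\leq\tau\leq1$ be smooth, compactly supported in $(0,\infty)$, and equal to $1$ on an interval. Let $\sigma\geq0$ be smooth, compactly supported, constant near $0$, and positive on the support of $\tau$. Prescribe the density and radial pressure

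$$\rho=\Gamma\,\sigma(r/\ell),\qquad P_r=\frac{M^2}{2c_4}\,\tau(r/\ell).$$

Einstein's equations then give $f$, $h$ and the tangential pressure:

$$
f=1-\frac1{M^2r}\int_0^r\rho\,r^2\mathrm dr,\qquad \frac{rh'}{h}=\frac{1-f+r^2P_r/M^2}{f},
$$

$$
P_t=P_r+\frac r2P_r'+\frac{rh'}{4h}(\rho+P_r).
$$

Choose $\Gamma$ large and then $\ell$ small, so that $1-f$ and $rh'/h$ are uniformly small. The star is regular, has a Schwarzschild exterior, and satisfies $|P_r|,|P_t|<\rho$ wherever $\rho>0$.

Now let $\phi'$ be $\epsilon$ times a bump supported in the shell where $\tau=1$. Keep $f$, and solve $\mathcal J=0$ for $h'/h$ in that shell. This is possible because the coefficient of $h'/h$ is $2c_4f^2/r+O(\epsilon)$. The solution differs from the old $h'/h$ by a smooth $O(\epsilon)$ function supported on the bump.

Then $J^r=0$ everywhere, with $\phi$ non-constant. The stress tensor required by the metric equations changes by $O(\epsilon)$, and only in the shell. It still obeys the dominant energy condition.

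If $\tau$ varies slowly with $\ln r$, and $\ell$ and $\epsilon$ are small, the bound in condition 1 is exceeded by as little as we wish. This star evades the appendix of [6], which assumes that $P_r'\neq0$ where the critical pressure is reached.

## B The case $G_{4XX}(0)<0$

Let $G_5=F_4=F_5=0$, $c_4=0$ and $\gamma=G_{4XX}(0)<0$. We construct a metric and a non-constant scalar that solve the scalar equation exactly. Following Synge [17], we then read off $T_{\mu\nu}$ from the metric equations. It is conserved because the scalar equation holds.

All fields are axisymmetric, in cylindrical coordinates $(\varpi,z,\varphi)$ on $\mathbb R^3$. We call a function *flat* if it vanishes to all orders on the axis.

**Reduction.** Consider

$$
\mathrm ds^2=-N^2(\mathrm dt+\alpha)^2+\mathrm d\varpi^2+\mathrm dz^2+\varpi^2(\mathrm d\varphi+\omega)^2 ,
$$

where $\alpha$ and $\omega$ are one-forms on the $(\varpi,z)$ half-plane. Define the twists $U,V$ and the function $\theta$ by

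$$N\,\mathrm d\alpha=U\,\mathrm d\varpi\wedge\mathrm dz,\qquad \varpi\,\mathrm d\omega=V\,\mathrm d\varpi\wedge\mathrm dz,\qquad\theta=U^2-V^2 .$$

Without twists, $R=-2\Delta N/N$, and $\Phi$ is the Euclidean Hessian together with a time eigenvalue $\nabla N\cdot\nabla\phi/N$. The twists add $\theta/2$ to $R$ and $\theta X$ to $\Phi_{\mu\nu}\Phi^{\mu\nu}$. They leave $X$ and $\Box\phi$ unchanged.

After integration by parts, the action per unit time is $\int\mathrm d^3x\,N[\mathcal H+\frac12\theta(G_4-2XG_{4X})]$. In Euclidean notation,

$$
\mathcal H=G_2-G_{3X}\phi_i\phi_j\phi_{ij}-2G_{4X}e_2+2G_{4XX}\,\phi_i\phi_{ij}(\phi_j\Delta\phi-\phi_{jk}\phi_k).
$$

The scalar equation is therefore

$$
LN+\nabla\cdot(\Theta\nabla\phi)=0,\qquad\Theta=-\tfrac12N\theta\,(G_{4X}+2XG_{4XX}),\tag{8}
$$

$$
LN=\partial_i\partial_j\Big(N\frac{\partial\mathcal H}{\partial\phi_{ij}}\Big)-\partial_i\Big(N\frac{\partial\mathcal H}{\partial\phi_i}\Big).
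$$

The operator $L$ is linear in $N$. The equation $L1=0$ is the second-order scalar equation in Minkowski space, namely $\Delta\phi$ plus nonlinear terms. For small non-zero $\nabla\phi$, the factor $G_{4X}+2XG_{4XX}\simeq3\gamma X$ does not vanish, so $\Theta$ determines $\theta$.

On the axis, put $\lambda=\phi_{\varpi\varpi}$. The coefficient of the transverse Laplacian in $L$ is

$$
C=-2G_{4X}(\phi_{zz}+\lambda)+2G_{4XX}\phi_z^2\phi_{zz}=\gamma\phi_z^2\big[(3+O(X))\phi_{zz}+(1+O(X))\lambda\big].\tag{9}
$$

**Step 1: the scalar profile.** Start from $\bar\phi=z\,w(r)$. Here $w>0$ is smooth on $\mathbb R^3$ and equals $r^{-3}$ for $r\geq1$, and the only critical point of $rw$ is a non-degenerate maximum. The only critical points of $\bar\phi$ are then a maximum $x_+$ and a minimum $x_-$ on the axis.

Let $s$ be the distance to $x_\pm$. Near $x_+$, interpolate between $\bar\phi$ and a paraboloid $\bar\phi(x_+)-ms^2$ lying above it, using a decreasing radial cutoff. The result still decreases along rays. Doing likewise at $x_-$, we may assume $\bar\phi=\text{const}\mp ms^2$ for $s\leq s_0$. We take $\phi=\epsilon\bar\phi$ with $\epsilon$ small, and modify it in two regions.

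*At large distance.* On $r>1$, the Laplacian has a bounded right inverse from weighted Hölder functions of order $r^{-9/2}$ to those of order $r^{-5/2}$. To obtain it, extend the source into the unit ball so that its monopole and dipole vanish, and take the Newtonian potential. The contraction principle then gives an axisymmetric solution of $L1=0$,

$$\phi=\epsilon z/r^3+O(\epsilon^2r^{-5/2}),$$

which is smooth by elliptic regularity. We use it for $r\geq2$, and cut off the correction in $1<r<2$.

*Near $x_\pm$.* For a radial profile with $\partial_s\phi=sq$ and $N=1$, the current vanishes when

$$G_{2X}-2qG_{3X}+2q^2G_{4XX}=0,\qquad X=-s^2q^2/2 .$$

At $s=0$ this has two simple roots of opposite signs, because $\gamma<0$. Each continues to a smooth function $q(s^2)$. Use the negative root at $x_+$ and the positive root at $x_-$, for $s\leq s_1$. If $s_1$ is small enough, we can join $\partial_s\phi$ strictly monotonically to $\mp2\epsilon ms$ at $s=s_0/2$.

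Now $\nabla\phi=O(\epsilon)$ everywhere, and it vanishes only at $x_\pm$.

**Step 2: the axis.** We use Borel's theorem [18, Thm. 1.2.6]. A formal series $\sum_{k\geq1}f_k(z)\varpi^{2k}$, with smooth coefficients supported in a fixed compact set, is the Taylor series of a smooth function. This function can be taken $C^1$-small and supported in a thin tube.

For $s\geq s_0/2$, the Hessian is $O(\epsilon)$. Keep the values of $\phi$ on the axis, and solve $L1=0$ in powers of $\varpi^2$. The lowest order gives $\lambda=-\phi_{zz}/2+O(\epsilon^2)$. Each higher order determines the coefficient of $\varpi^{2k}$, which appears with a factor $4k^2(1+O(\epsilon))$. No correction is needed for $r\geq2$. Switch this correction on between $s=s_0/2$ and $s=s_0$. Being $C^1$-small, it creates no critical point.

On the remaining parts of the axis, $0<s\leq s_0$, the derivative $\phi_{zz}$ is non-zero. Either $\lambda$ has the same sign, or $|\lambda|\leq|\phi_{zz}|$. Thus $C\neq0$ there, by (9). Moreover,

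$$L(N_k\varpi^{2k})=4k^2CN_k\,\varpi^{2k-2}+O(\varpi^{2k}).$$

We can therefore remove the remaining error order by order, using a small correction to $N=1$ supported near the segments $s_1\leq s\leq s_0$.

The function $LN$ is now flat, has compact support, and vanishes for $s\leq s_1/2$. Its integral is zero, since it is the divergence of a current of order $r^{-3}$.

**Step 3: transport.** Let $\vartheta$ be the polar angle about the origin. At large $r$,

$$\partial_\vartheta\phi=-\epsilon r^{-2}\sin\vartheta\,(1+o(1)),\qquad\partial_r\phi=-2\epsilon r^{-3}(\cos\vartheta+o(1)).$$

As for an exact dipole, every gradient line off the axis is bounded, and so runs from $x_+$ to $x_-$.

Equation (8) is a linear ordinary differential equation for $\Theta$ along these lines. Integrate it in both directions from the surface $\phi=0$, with data compactly supported away from the axis. The solution is smooth away from $x_\pm$, and flat. Its support is bounded, because lines that leave a compact set in the direction of increasing $|\phi|$ remain in a compact set.

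For $s\leq s_1/2$ we have $s^2\Theta\,\partial_s\phi=Q_\pm$, where $Q_\pm$ are flat functions on the unit sphere. Choose the data so that $Q_+$ has zero mean. Then $Q_-$ also has zero mean, since $\int LN\,\mathrm d^3x=0$.

**Step 4: absorbing the flux.** We must make $\Theta$ vanish near $x_\pm$. For $s\leq s_1/2$ the profile is radial, so

$$s^2Lf=\partial_s(Df)+C\,\Delta_{S^2}f ,$$

where $D$ is a first-order radial operator and $C=C(s)\neq0$.

Choose $\chi(s)$ of one sign, supported in a shell, with $\int C\chi\,\mathrm ds=-1$. Solve $\Delta_{S^2}n=Q_\pm$, and add a constant to $n$ so that $\chi n\geq0$. Then $\int s^2L(\chi n)\,\mathrm ds=-Q_\pm$.

As in Step 2, choose a small function $f$, supported in the shell and zero on the axis, such that $L(\chi n+f)$ is flat. Put $\tilde n=\int Cf\,\mathrm ds$. This function vanishes at the poles and has a flat Laplacian, so it is flat. Hence $\delta N=\chi n+f+\chi\tilde n$ has flat $L\,\delta N$, and still satisfies $\int s^2L\,\delta N\,\mathrm ds=-Q_\pm$.

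Add $\delta N$ to $N$, which remains positive, and redefine $\Theta$ in each ball by

$$s^2\Theta\,\partial_s\phi=-\int_0^s s^2L\,\delta N\,\mathrm ds .$$

This vanishes inside the shell and agrees with the previous $\Theta$ outside it. Equation (8) now holds on all of $\mathbb R^3$. The function $\theta$ is smooth and flat, with compact support $K$ away from $x_\pm$.

**Step 5: making the time twist small.** To avoid closed timelike curves, we arrange that $\sqrt{\theta_+}$, with $\theta_+=\max(\theta,0)$, has a small integral along every level curve of $\phi$ in the half-plane.

Label the gradient lines by their polar angle $y$ at $x_+$. Given $\eta>0$, choose a closed interval $I\subset(0,\pi)$ outside which $|\theta|<\eta$. A homogeneous solution of the transport equation changes $\theta$ by $v(y)\zeta$, where $\zeta>0$ is a fixed function, normalized so that the flux is proportional to $\int v\sin y\,\mathrm dy$.

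Choose smooth functions $v_j$, supported in a slightly larger interval and bounded in $L^1$, with two properties:

- the flux vanishes on each of $j$ equal subintervals;
- outside a set of measure $1/j$, we have $v_j\leq0$, and $\theta+v_j\zeta\leq0$ on the lines in $I$.

Such a function is a fixed negative profile compensated by thin positive spikes.

Absorb this extra flux by Step 4, in two fixed smaller shells. By the first property, the corresponding functions $n_j$ can be chosen to tend uniformly to zero, so no constant needs to be added. They are constant near each pole. The axis corrections are therefore fixed functions multiplied by coefficients that tend to zero. In the new shells, $\theta$ equals $v_j$ times a bounded non-negative function, up to a uniformly vanishing error.

All supports lie in a compact set independent of $j$. On it, the new $\theta$ satisfies

$$\theta_+\leq\eta\,\mathbf 1_K+\text{const}\cdot(v_j)_++o(1).$$

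By the Cauchy–Schwarz inequality, $\int\sqrt{(v_j)_+}\,\mathrm dy\to0$. Taking $\eta$ small and then $j$ large makes $\int\sqrt{\theta_+}\,\mathrm dl/|\nabla\phi|$ as small as we wish, uniformly over the level curves. Meanwhile $N$ stays bounded above and away from zero.

**Step 6: the metric.** Since $\theta$ is flat, we can write $\theta=W(\varpi)^2\tilde\theta$ with $\tilde\theta$ smooth, and with $W\leq1$ flat and positive off the axis. It suffices to take $W$ of order $\varpi^{m_k}$ for $\varpi\sim2^{-k}$, with $m_k\to\infty$ slowly enough.

Let $\xi$ be a compactly supported cutoff, equal to $1$ on the support of $\theta$ and to $0$ near $x_\pm$. For small $\delta>0$, set

$$
p=(\tilde\theta^2+\delta^4)^{1/4},\qquad U=\frac{\xi W}2\Big(p+\frac{\tilde\theta}p\Big),\qquad V=\frac{\xi W}2\Big(p-\frac{\tilde\theta}p\Big).
$$

These functions are smooth and flat. They satisfy $U^2-V^2=\theta$ and $0\leq U\leq\sqrt{\theta_+}+\delta$.

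Take $\alpha=a\,\mathrm d\phi$, where $a$ is the integral of $U/(N|\nabla\phi|)$ along the suitably oriented level curves, starting from the axis between $x_-$ and $x_+$. Define $\omega$ in the same way from $V/(\varpi|\nabla\phi|)$. These one-forms are smooth on $\mathbb R^3$ and have the required twists. Outside a compact set they are closed and of order $r^{-3}$.

By Step 5 we can ensure $N|\alpha|<1$, so the surfaces of constant $t$ are spacelike. The Killing field $\partial_t$ is timelike everywhere. We have obtained a smooth stationary star on $\mathbb R^4$, with dipolar hair $\phi\simeq\epsilon z/r^3$ and a matter stress tensor that decays as $r^{-6}$.
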